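\documentclass[preprint,prd,aps,showkeys,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{{\rm d}}
\newcommand{\Ss}{\mathcal S}
\newcommand{\X}{\mathcal X}
\newcommand{\W}{\mathcal W}
\newcommand{\ks}{{\not\!k}}
\newcommand{\TeV}{{\rm TeV}}
\begin{document}

\title{Upper bounds on the lepton flavor violating decays $Z\to l_i^\pm l_j^\mp$ and $h\to l_i^\pm l_j^\mp$ in a $U(1)$ extension of the MSSM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $U(1)_X$SSM enlarges the minimal supersymmetric standard model (MSSM) by an Abelian gauge factor, three singlets and right-handed neutrinos. Its lepton flavor violating $Z$ and Higgs decays have been studied by parameter scans. We derive one-loop upper bounds that hold for arbitrary flavor mixing and phases, to all orders in mass insertions and in the boson momentum. Let $m\ge0.7$ TeV be a lower limit on the masses in the loops, and let $\tan\beta\le50$. For the couplings used in earlier work, a stable vacuum implies $Br(Z\to l_il_j)\le[2.9\times10^{-5}(\TeV/m)^2+8\times10^{-7}]^2$ and, for an aligned Higgs boson, $Br(h\to l_il_j)\le1.5\times10^{-5}(\TeV/m)^4$. Without stability we obtain bounds in terms of the trilinear couplings. At two benchmarks they lie more than 600 times below the published Higgs branching ratios. For the slepton mixing part of a gaugino loop we find the exact maximum over all slepton mass matrices.
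\end{abstract}

\keywords{lepton flavor violation, $U(1)_X$SSM, vacuum stability}
\maketitle

\section{Introduction}

Neutrino oscillations show that lepton flavor is not conserved, but neutrino masses alone give unobservably small lepton flavor violation (LFV) for charged leptons. An LFV decay of the $Z$ or Higgs boson would therefore signal new particles. Table~\ref{exp} lists the present limits and the FCC-ee reach for the $\tau$ modes.

\begin{table}[h]
\caption{Limits and projected sensitivities at 95\% C.L., from Ref.~\cite{FCC}.}\label{exp}
\begin{tabular}{|c|c|c|c|c|}\hline
&$Z\to e\tau$&$Z\to\mu\tau$&$h\to e\tau$&$h\to\mu\tau$\\\hline
LHC&$5.0\times10^{-6}$&$6.5\times10^{-6}$&$2.0\times10^{-3}$&$1.5\times10^{-3}$\\\hline
FCC-ee&$7.1\times10^{-10}$&$7.1\times10^{-10}$&$9.2\times10^{-5}$&$8.1\times10^{-5}$\\\hline
\end{tabular}
\end{table}

Wang et al.~\cite{Wang} studied these decays in the $U(1)_X$SSM. Their scans gave $Z$ branching ratios up to $10^{-9}$, and Higgs branching ratios of order $10^{-3}$ for $e\tau$ and $\mu\tau$ and $10^{-5}$ for $e\mu$. Later numerical and mass insertion studies treat related $U(1)$ models~\cite{Huo,Guo}. Such calculations do not establish how large a rate can be.

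In the MSSM, the amplitudes and their decoupling are known from mass insertion expansions~\cite{Arganda,Crivellin}. Loop functions were treated as functions of mass matrices in Ref.~\cite{FET}, and the generic $Z$ penguin at zero momentum is given in Ref.~\cite{Brod}. The closest work to ours is that of Aloni, Nir and Stamou~\cite{ANS}. They estimated the largest $h\to\mu\tau$ rate from the bino loop, using tuned two-state slepton systems and a vacuum stability condition. Stability conditions of this kind go back to Refs.~\cite{Casas,Hisano}, and Ref.~\cite{AFH} includes flavor mixing.

In this work we prove inequalities for the sum of all superpartner loops, with no ansatz for the mass matrices. We split each propagator into parts that are even and odd under a change of sign of the Higgs doublets. The cancellation between vertex and self-energy diagrams then becomes an exact matrix identity, and the remainder can be bounded by operator norms. We also convert vacuum stability into an operator inequality, which removes the trilinear couplings from the result.

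Section II describes the model and the propagator estimates. Sections III and IV treat the $Z$ and Higgs decays. Section V evaluates the bounds, and Section VI contains the conclusions. The loop calculation and some longer estimates are in the appendices.

\section{The $U(1)_X$SSM and its mass matrices}

We use the fields and parameters of Refs.~\cite{Wang,Zhao}. The gauge group is $SU(3)_C\times SU(2)_L\times U(1)_Y\times U(1)_X$, and the superpotential is
\begin{equation}
W=W_{\rm MSSM}+l_W\hat S+M_S\hat S^2+\frac\kappa3\hat S^3+\lambda_H\hat S\hat H_u\hat H_d+\lambda_C\hat S\hat\eta\hat{\bar\eta}+Y_X\hat\nu\hat{\bar\eta}\hat\nu+Y_\nu\hat\nu\hat l\hat H_u .
\end{equation}
The slepton soft masses and the trilinear couplings $T_e,T_\nu$ are arbitrary complex matrices, the former Hermitian. We make three approximations. We work at one loop. We set $Y_\nu=0$, since a generic TeV seesaw has $Y_\nu\sim10^{-6}$; loops of $R$-even particles then conserve flavor. We drop the external lepton masses inside loop integrals, but keep the Yukawa couplings $y_i=\sqrt2m_{l_i}/v_d$ in all vertices.

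Flavor is violated in two sectors: neutralinos with charged sleptons (label $0$), and charginos with sneutrinos (label $\pm$). In each sector we put the left- and right-handed fermions in one vector $\chi$. The usual mass matrix $\mathcal M$ is then replaced by the Hermitian matrix
\begin{equation}
M=\begin{pmatrix}0&\mathcal M^\dagger\\ \mathcal M&0\end{pmatrix}.
\end{equation}
The scalars are $\phi=(\tilde e_L,\tilde e_R)$ or $\phi=(\tilde\nu_L,\tilde\nu_R,\tilde\nu_L^*,\tilde\nu_R^*)$, with Hermitian mass squared matrix $\Ss$. The second basis includes the splitting of CP-even and CP-odd sneutrinos.

The lepton vertices are $\bar\chi\phi^\dagger(a_jP_L+b_jP_R)l_j+h.c.$ Here $a_j$ and $b_j$ are vectors in the product of the fermion and scalar spaces, lying in opposite chirality blocks. Up to phases,
\begin{align}
0:\quad&a_j=g_L\,\lambda_L\otimes\tilde e_{Lj}+y_j\,\tilde H_d\otimes\tilde e_{Rj},&&b_j=g_R\,\lambda_R\otimes\tilde e_{Rj}+y_j\,\tilde H_d\otimes\tilde e_{Lj},\nonumber\\
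\pm:\quad&a_j=g_2\,\tilde W\otimes\tilde\nu_{Lj},&&b_j=y_j\,\tilde H_d\otimes\tilde\nu_{Lj}.\label{ab}
\end{align}
Field symbols denote unit vectors. In the basis $(\tilde B,\tilde W^0,\tilde X)$ we have $g_L\lambda_L=(g_1,g_2,g_{YX})/\sqrt2$ and $g_R\lambda_R=(2g_1,0,2g_{YX}+g_X)/\sqrt2$.

Let $T$ be the third component of weak isospin and $\Gamma=e^{2\pi iT}$. For any matrix $A$ define $\bar A=\Gamma A\Gamma$, the even part $A_e=(A+\bar A)/2$ and the odd part $A_o=(A-\bar A)/2$. The matrices $M_e$ and $\Ss_e$ commute with $T$, and $M_e$ does not depend on $v_u,v_d$. The odd parts $\W=M_o$ and $\X=\Ss_o$ are linear in $v_u,v_d$ and change $T$ by $\pm\frac12$. Their operator norms are at most
\begin{align}
&w_0=v\max(\bar g/2,|\lambda_H|/\sqrt2),&&w_\pm=g_2v/\sqrt2,\nonumber\\
&x_0=\|v_dT_e-v_u\mu_{\rm eff}^*Y_e\|/\sqrt2,&&x_\pm=v_u\|T_\nu\|/\sqrt2,
\end{align}
where $\bar g^2=g_1^2+g_2^2+(g_X+g_{YX})^2$ and $\mu_{\rm eff}=\mu+\lambda_Hv_S/\sqrt2$. Sector labels are suppressed from now on.

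Let $m$ and $m_\chi$ be lower limits on the scalar and fermion masses, and let $m_*$ be the smaller of the two. Let $\Lambda$ be an upper limit on all these masses, and put $L=\ln(\Lambda^2/m_*^2)$. For Euclidean loop momentum squared $t>0$, define
\begin{gather}
R=(t+\Ss)^{-1},\quad D=(t+M^2)^{-1},\quad N=MD,\quad G=(M-i\sqrt t)^{-1}=N+i\sqrt tD,\nonumber\\
r=(t+m^2)^{-1},\qquad d=(t+m_\chi^2)^{-1}.
\end{gather}
Since $G_o=-G\W\bar G$ and $[G,T]=-G[M,T]G$, the fermion propagators satisfy
\begin{equation}
\|G\|\le\sqrt d,\quad \|N\|\le\frac1{2\sqrt t},\quad \int_0^\infty\!N^2\dd t=1,\quad \|G_o\|\le wd,\quad\|[G,T]\|\le\frac{wd}2.\label{ferm}
\end{equation}
The last two bounds also hold with $N$ or $\sqrt tD$ in place of $G$.

For the scalars, $0<R\le r$. Put $R_0=(t+\Ss_e)^{-1}$, $\Xi=R_0^{1/2}\X R_0^{1/2}$ and $\epsilon=\|\Xi\|$. An odd Hermitian matrix has a symmetric spectrum, and $1+\Xi>0$, so $\epsilon<1$. With $\zeta=\epsilon/(1-\epsilon)$ and $\rho=\zeta r/(1+2\zeta)$ we have
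\begin{equation}
\|R_o\|\le\rho,\quad\|R_o\X R_o\|\le\zeta\rho^2/r,\quad0\le-(R\X R)_e\le2\zeta\rho,\quad\|R\X R\|\le\zeta r.\label{scal}
\end{equation}
To prove this, note that the four matrices have the form $R_0^{1/2}f(\Xi)R_0^{1/2}$ with
\begin{equation}
f(z)=\frac{-z}{1-z^2},\quad\frac{z^3}{(1-z^2)^2},\quad\frac{2z^2}{(1-z^2)^2},\quad\frac z{(1+z)^2},
\end{equation}
while $R$ and $R_e$ correspond to $1/(1+z)$ and $1/(1-z^2)$. If $(1+z)f(z)\le C$ for $|z|\le\epsilon$, the matrix is at most $CR\le Cr$. For the two odd matrices this one-sided bound controls the norm, and the extreme values occur at $z=-\epsilon$. For the fourth matrix use $|z|/(1+z)\le\zeta$. For the third use $2z^2/(1-z^2)\le2\epsilon^2/(1-\epsilon^2)$ and $R_e\le r$.

It remains to bound $\zeta$. A vector with $\phi^\dagger\X\phi=-\epsilon\,\phi^\dagger(t+\Ss_e)\phi$ gives $\zeta=|\phi^\dagger\X\phi|/\phi^\dagger(t+\Ss)\phi$. Hence
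\begin{equation}
\zeta\le xr\label{zx}
\end{equation}
always holds.

A different bound follows if the electroweak vacuum is the global minimum of the tree-level potential. First, this forces $T_\nu=0$, as is known in other mixed sneutrino models~\cite{Kakizaki}. Take $|H_u^0|=|\tilde\nu_L|=f$, $|\tilde\nu_R|=n$ and $|\eta|^2=(f^2-n^2)/2$, with all other fields zero. All $D$ terms vanish and $V=(c-2|T_\nu|n)f^2+c'$. Here $T_\nu$ is any chosen matrix element, $c$ is independent of $n$ and $f$, and $c'$ is independent of $f$. Unless $T_\nu=0$, this is unbounded below for large fixed $n$.

Next keep the singlets at their vacuum values, and multiply both doublet VEVs by $z_f=(1+2f^2/v^2)^{1/2}$. Set $\tilde e_L=f\psi_1$ and $\tilde e_R=f\psi_2$, with unit flavor vectors $\psi_{1,2}$. The three neutral $D$ terms shift by $g_2$, $g_1$ and $g_X+g_{YX}$ times $\pm f^2\sin^2\beta$. Adding the $F$ terms and choosing the phase of $\psi_2$, we find
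\begin{gather}
V-V_{\rm vac}\le f^2\big(\psi_1^\dagger\Ss_e\psi_1+\psi_2^\dagger\Ss_e\psi_2-2z_f|\psi_1^\dagger\X\psi_2|+\lambda f^2\big),\nonumber\\
\lambda=\tfrac12\bar g^2\sin^4\beta+y_\tau^2(1+2\cos^2\beta)+\tfrac14|\lambda_H|^2\sin^22\beta+\delta\lambda.\label{lam}
\end{gather}
The extra term $\delta\lambda\ge0$ allows for the loop-induced Higgs quartic coupling, and only weakens what follows. Since $z_f\ge\sqrt2f/v$, stability for all $f$ requires
\begin{equation}
|\psi_1^\dagger\X\psi_2|^2\le\tfrac12\omega^2\big(\psi_1^\dagger\Ss_e\psi_1+\psi_2^\dagger\Ss_e\psi_2\big),\qquad\omega^2=\lambda v^2.\label{ccb}
\end{equation}
The heavy Higgs masses do not appear.

To turn this into an operator bound, put $A_a=\psi_a^\dagger(t+\Ss_e)\psi_a$ and choose $\psi_{1,2}$ so that $\epsilon^2=|\psi_1^\dagger\X\psi_2|^2/(A_1A_2)$. Let $p_a=1/(rA_a)\le1$ and $u=tr\le1$. The condition $t+\Ss\ge1/r$ on the span of $\psi_{1,2}$ gives $(1-p_1)(1-p_2)\ge\epsilon^2$. Then Eq.~(\ref{ccb}) yields
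\begin{equation}
\frac{2\epsilon^2}{\omega^2r}\le p_1+p_2-2up_1p_2\le(2-u)(p_1+p_2-p_1p_2)\le(2-u)(1-\epsilon^2).
\end{equation}
In a stable vacuum we therefore have
\begin{equation}
e^2\equiv\frac{\zeta^2}{1+2\zeta}\le\omega^2r\Big(1-\frac u2\Big),\qquad\rho\le er,\quad\zeta\rho=e^2r,\quad\zeta=e^2+e\sqrt{1+e^2}.\label{stab}
\end{equation}

We shall use two elementary rules. (i) If the spectrum of a Hermitian matrix $A$ lies in an interval of length $\ell$, its elements between orthogonal unit vectors are at most $\ell/2$, and $\|[A,B]\|\le\ell\|B\|$. This follows by subtracting the midpoint of the interval. (ii) By telescoping, $\|(A_1\cdots A_n)_o\|\le\sum_k\|(A_k)_o\|\prod_{l\ne k}\|A_l\|$.

\section{$Z$ boson decays $Z\to l_i^\pm l_j^\mp$}

For lepton momenta $p,p'$ and $s=(p-p')^2=m_Z^2$, the amplitude is
\begin{equation}
\mathcal M^\mu=\bar l_i\big[\gamma^\mu(F_LP_L+F_RP_R)+(p+p')^\mu(A_LP_L+A_RP_R)\big]l_j .
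\end{equation}
Let $Q_F$ and $Q_S$ be the $Z$ couplings of the fermions and scalars in the loop, with norms $q_F$ and $q_S$. Appendix A gives, for $i\ne j$,
\begin{align}
F_L={}&-\frac1{64\pi^2}\int_0^\infty\! t\,\dd t\;a_i^\dagger\Big\{tD\otimes[R,[R,Q_S]]+\Phi(Q_F)\otimes R-4\sum_{n\ge1}(st)^nV_n\Big\}a_j,\label{F}\\
A_L={}&\frac1{16\pi^2}\int_0^\infty\! t\,\dd t\sum_{n\ge0}(st)^n\,b_i^\dagger\Big(N\otimes\{C_n,P_n\}-\frac t{n+2}\{N,D^{n+1}Q_FD^{n+1}\}\otimes R\Big)a_j,\label{A}
\end{align}
where
\begin{gather}
\Phi(Q)=t[D,[D,Q]]+2[N,[N,Q]],\quad P_n=R^{n+1}Q_SR^{n+1},\quad C_n=\frac1{2n+2}-\frac{tR}{n+2},\nonumber\\
V_n=\frac{tD\otimes P_n}{(n+1)(n+2)}+D^{n+1}\Big(\frac{tQ_F}{n+2}+\frac{MQ_FM}{n+1}\Big)D^{n+1}\otimes R.\label{Vn}
\end{gather}
The right-handed coefficients follow from $a\leftrightarrow b$. Since $str^2$ and $std^2$ are at most $s/4m_*^2$, the series converge for $s<4m_*^2$. We write $C_s=(1-s/4m_*^2)^{-1}$.

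Including $Z$--$Z'$ mixing, the coupling is $Q=g_TT+\gamma B$ plus a multiple of the electric charge. Here $B$ is the $U(1)_X$ charge minus the hypercharge, $|\gamma|=g_X|\sin\theta_W'|$, and $g_T\le(g_1^2+g_2^2)^{1/2}+(g_X+g_{YX})|\sin\theta_W'|$. The electric charge drops out of the commutators. The $B$ term is treated in Appendix B.

Inserting Eq.~(\ref{ab}) splits each amplitude into products of a fermion and a scalar matrix element. For $F_L$, the gauge--gauge and Yukawa--Yukawa products have total weight $c_1$, and the mixed products have weight $c_2$. For $A_L$, the products with an odd fermion element have weight $c_A$, and those with an odd scalar element have weight $c_B$:
\begin{align}
0:\quad&c_1=g_L^2+y_iy_j,\quad c_2=g_L(y_i+y_j),\quad c_A=g_Ly_i+g_Ry_j,\quad c_B=g_Lg_R+y_iy_j,\nonumber\\
\pm:\quad&c_1=g_2^2,\quad c_A=g_2y_i,\quad c_2=c_B=0 .
\end{align}
For $F_R$, replace $g_L$ by $g_R$ and $g_2^2$ by $y_iy_j$. For $A_R$, exchange $i$ and $j$. In every product the two scalar vectors are orthogonal, so the element of $R$ is at most $r/2$. It is at most $\rho$ if it is odd.

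When the fermion line is just $N$, the weight $c_B$ can be reduced. The neutral wino mixes with the other states through a block of norm $g_2v/2$. The argument for $G_o$ then gives $|\lambda_R^\dagger N\tilde W^0|\le g_2vd/2\le g_2v/(4m_\chi\sqrt t)$. The weighted fermion element is thus at most $c_B'/(2\sqrt t)$, where $c_B'$ is the smaller of $c_B$ and
\begin{equation}
g_R\Big[\Big(\frac{g_1^2+g_{YX}^2}2\Big)^{1/2}+\frac{g_2^2v}{2\sqrt2m_\chi}\Big]+y_iy_j .
\end{equation}

Consider the $c_1$ terms. Between vectors with the same isospin $T_0$, we have $[A,[A,T]]=2A(T_0-T)A$. For charged sleptons this is $\pm R_o^2$, which is semidefinite with norm at most $\rho^2$.

For the other lines put $U=e^{i\pi T}$ and $\delta A=UAU^\dagger-A$. The identity $|e^{i\pi z}-1|^2=4|z|$ holds for $|z|=0,\frac12,1$. It gives $2A|T-T_0|A=\frac12(\delta A)^2$ between such vectors. Moreover $\delta M=\sqrt2V\W V^\dagger$ and $\delta\Ss=\sqrt2V\X V^\dagger$, with $V=e^{3\pi iT/2}$. Hence $\|\delta G\|\le\sqrt2wd$, and for a unit fermion vector $\alpha$,
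\begin{equation}
|\alpha^\dagger\Phi(T)\alpha|\le t\|\delta D\,\alpha\|^2+\|\delta N\,\alpha\|^2\le\|\delta G\|^2\le2w^2d^2 .
\end{equation}
For sneutrinos, $\pm\delta\Ss\le\sqrt2\zeta(t+\Ss)$, and the same holds with $U\Ss U^\dagger$ on the right. Inverting gives $\|\delta R\|\le\sqrt2\hat\rho$, where $\hat\rho=\zeta r/(1+\sqrt2\zeta)$. Since $T_0$ is the largest eigenvalue of $T$, the double commutator is semidefinite with norm at most $\hat\rho^2$. For charged sleptons we set $\hat\rho=\rho$. Rule (i) supplies a factor $\frac12$ in both cases.

For the $c_2$ terms, $\|[R,T]\|\le\rho/2$. Rule (i) and Eq.~(\ref{ferm}) then give $\|[R,[R,T]]\|\le r\rho/2$ and $\|\Phi(T)\|\le wd(1+td/2)/\sqrt t$. Adding the estimates of Appendix B, and summing over the two sectors, we obtain
\begin{align}
64\pi^2|F|\le{}&\sum\int_0^\infty\!\dd t\,\Big\{g_Tc_1\Big(\tfrac12t^2d\hat\rho^2+w^2trd^2\Big)+g_Tc_2w\sqrt t\,d\rho\Big(1+\tfrac12t(r+d)\Big)\nonumber\\
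&+(c_1+c_2)C_sst^2rd\Big(\tfrac23q_Str^3+q_Fd^2\Big)\Big\}+|\gamma|\Big(2+\frac L2\Big)\sum(c_1+c_2),\label{Fb}\\
16\pi^2|A|\le{}&C_s\sum\int_0^\infty\!\dd t\,\Big\{c_Awtrd(q_Sr+q_Fd)+\tfrac12\sqrt t\,\rho\,(3c_B'q_Sr+c_Bq_Ftd^2)\Big\}.\label{Ab}
\end{align}

The first term of Eq.~(\ref{Fb}) is optimal for charged sleptons. Keep one gaugino of mass $m_\chi$, and set $w=s=\gamma=0$. With $\tilde r=(t+m^2+2x)^{-1}$,
\begin{equation}
\max_{\Ss\ge m^2,\ \|\X\|\le x}|F_L|=\frac{g_Tg_L^2x^2}{128\pi^2}\int_0^\infty t^2d\,r^2\tilde r^2\,\dd t .\label{Fmax}
\end{equation}
The upper bound follows from Eq.~(\ref{zx}), which gives $\rho\le xr\tilde r$. It is attained by
\begin{equation}
\Ss_e=m^2+x,\qquad\X=x(\tilde e_{Ri}\psi^\dagger+h.c.),\label{ext}
\end{equation}
with $\psi=(\tilde e_{Li}+\tilde e_{Lj})/\sqrt2$, because then $R_o=-r\tilde r\X$.

The branching ratio, summed over both charge assignments, is
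\begin{equation}
Br(Z\to l_i^\pm l_j^\mp)=\frac{m_Z}{12\pi\Gamma_Z}\Big[|F_L|^2+|F_R|^2+\frac{m_Z^2}2\big(|A_L|^2+|A_R|^2\big)\Big].\label{BrZ}
\end{equation}

\section{Higgs boson decays $h\to l_i^\pm l_j^\mp$}

We write the amplitude as $\bar l_i(Y_{ij}P_L+Y_{ji}^*P_R)l_j$, now with $s=m_h^2$. Let $Z^H_{1a}$ be the components of $h$ in the five CP-even fields, and let $\theta_s\le1$ be the norm of its three singlet components. Define
\begin{equation}
\kappa_d=\frac{Z^H_{11}}{\cos\beta},\qquad\kappa_u=\frac{Z^H_{12}}{\sin\beta},\qquad\Delta=|\kappa_u-\kappa_d| .
\end{equation}
Normalization gives $|\kappa_{u,d}|\le1+\Delta$. We call $h$ aligned if $\Delta=\theta_s=0$, which is the limit in which the other Higgs bosons decouple.

The couplings of $h$ to the loop particles are $M'/v$ and $\Ss'/v$, where the prime means $v\sum_aZ^H_{1a}\partial/\partial v_a$. Let ${\rm Re}\,A=(A+A^\dagger)/2$. Appendix A gives
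\begin{align}
16\pi^2vY_{ij}&=-\int_0^\infty\!t\,\dd t\;b_i^\dagger\Big\{\kappa_dN\otimes R+\sum_{n\ge0}\frac{(st)^n}{n+1}H_n(M',\Ss')\Big\}a_j,\label{Y}\\
H_n(M',\Ss')&=D^n{\rm Re}(GM'G)D^n\otimes R+N\otimes R^{n+1}\Ss'R^{n+1}.\nonumber
\end{align}
The first term comes from the self-energies. Put $M'=\kappa_d\W+M_2'$ and $\Ss'=\kappa_d\X+\Ss_2'$. Correspondingly $Y=\kappa_dY_1+Y_2$, where $Y_2$ is the vertex term with couplings $M_2',\Ss_2'$.

The cancellation in $Y_1$ follows from $G_o=-G\W\bar G=-\bar G\W G$, which implies
\begin{equation}
(G\W G)_o+G_o=\tfrac12(G-\bar G)\W(G-\bar G)=2G_o\W G_o .
\end{equation}
In the same way $(R\X R)_o+R_o=2R_o\X R_o$. The vectors $a_j$ and $b_i$ have opposite parity under $\Gamma\otimes\Gamma$, so only the odd part of the braces in Eq.~(\ref{Y}) contributes. For $Y_1$ at $s=0$ this part is exactly
\begin{equation}
2\,{\rm Re}(G_o\W G_o)\otimes R_e+N_o\otimes(R\X R)_e+{\rm Re}(G_e\W G_o+G_o\W G_e)\otimes R_o+2N_e\otimes R_o\X R_o .\label{cubic}
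\end{equation}
Each term contains three odd factors, counting those in $(R\X R)_e$. Decoupling is thus manifest without an expansion in $v$ or in flavor mixing.

The first two terms of Eq.~(\ref{cubic}) have weight $c_A$, and the last two have weights $c_B$ and $c_B'$. We apply Eqs.~(\ref{ferm}) and (\ref{scal}), with rule (i) for $R_e$ and for the semidefinite $(R\X R)_e$. For $n\ge1$ we use $\sum_{n\ge1}(str^2)^n/(n+1)\le C_sstr^2/2$, and likewise with $d$. The result is
\begin{align}
16\pi^2v|Y_1|\le\sum\int_0^\infty\!\dd t\,\Big\{&c_Awtd(w^2dr+\zeta\rho)+2c_Bw^2td^{3/2}\rho+c_B'\sqrt t\,\zeta\rho^2/r\nonumber\\
&+\tfrac14C_sst^2\big[wd^3(c_Ar+2c_B\rho)+\zeta r^3(2c_Awd+c_B'/\sqrt t)\big]\Big\}.\label{Y1}
\end{align}

For $Y_2$, note that $M_2'$ equals $(\kappa_u-\kappa_d)\W_u$ plus an even matrix, where $\W_u$ is the part of $\W$ proportional to $v_u$. Let $\mu_s$ be the norm of that even matrix, and let $\sigma_o$ be the norm of the odd part of $\Ss_2'$. Split the even part of $\Ss_2'$ into a piece of norm $\sigma_R$ acting only on $\tilde\nu_R$ and a remainder of norm $\sigma$. Appendix B shows that
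\begin{align}
16\pi^2v|Y_2|\le C_s^2\sum\Big\{&\frac{c_A\Delta}2\Big(w+\frac{\pi w^2}{2m_\chi}+\frac{|\lambda_H|vL}{2\sqrt2}\Big)\nonumber\\
&+\int_0^\infty\!\dd t\,\Big[c_Awtd\big(\mu_sr\sqrt d+\sigma r^2+\sigma_R\rho^2+2\sigma_or\rho\big)\nonumber\\
&+c_Btd\rho\big(\mu_s+2\Delta w^2\sqrt d\big)+\tfrac12c_B'\sqrt t\,r(\sigma_or+2\sigma\rho)\Big]\Big\}.\label{Y2}
\end{align}
The $\lambda_H$ term is absent in the chargino sector. For an aligned Higgs boson only $\sigma$ survives. It is twice the norm of the part of $\Ss_e$ that is quadratic in $v_u,v_d$.

The last term of Eq.~(\ref{cubic}) can be maximized exactly. For one gaugino of mass $m_\chi$, and $w=s=0$,
\begin{equation}
\max_{\Ss\ge m^2,\ \|\X\|\le x}|Y_1|=\frac{g_Lg_Rm_\chi x^3}{8\pi^2v}\int_0^\infty t\,d\,r^2\tilde r^2\,\dd t ,\label{Ymax}
\end{equation}
where $g_{L,R}$ are the couplings of that gaugino. Indeed, Eqs.~(\ref{scal}) and (\ref{zx}) give $\|R_o\X R_o\|\le x^3r^2\tilde r^2$, and Eq.~(\ref{ext}) with $\psi=\tilde e_{Lj}$ gives equality. For the bino, Eq.~(\ref{Ymax}) reproduces the amplitude in Eq.~(15) of Ref.~\cite{ANS}. The two-state system chosen there is therefore the optimum among all $6\times6$ matrices.

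Summed over both charge assignments,
\begin{equation}
Br(h\to l_i^\pm l_j^\mp)=\frac{m_h}{8\pi\Gamma_h}\big(|Y_{ij}|^2+|Y_{ji}|^2\big).\label{Brh}
\end{equation}

\section{Numerical analysis}

All numbers below come from substitution in the preceding formulas; no scan is involved. We take $v=246$ GeV, $g_1=0.36$ and $g_2=0.65$. From Ref.~\cite{Wang} we take
\begin{gather}
g_X=0.3,\quad g_{YX}=\lambda_H=\kappa=0.1,\quad\lambda_C=-0.2,\quad(v_\eta^2+v_{\bar\eta}^2)^{1/2}=17~\TeV,\nonumber\\
\Gamma_Z=2.495~{\rm GeV},\qquad\Gamma_h=4.1~{\rm MeV}.
\end{gather}
The prefactors in Eqs.~(\ref{BrZ}) and (\ref{Brh}) are then $0.97$ and $1214$. Also $g_T\le0.744$ and $|\gamma|\le5.2\times10^{-5}$.

We assume $m_\chi=m\ge0.7$ TeV, $\Lambda\le100m$ and $\tan\beta\le50$, so that $y_\tau\le0.52$ and $y_\mu\le0.031$. Table~\ref{const} gives the constants for the $\tau\mu$ pair, which also bound those for the other pairs. The last term of Eq.~(\ref{Fb}) contributes less than $5.6\times10^{-7}$ to $|F|$.

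\begin{table}[h]
\caption{Upper limits on the constants, in TeV units. Double entries refer to $F_L,F_R$ or to $(i,j)=(\tau,\mu),(\mu,\tau)$. The value of $\sigma$ is for an aligned Higgs boson.}\label{const}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}\hline
Sector&$w$&$q_S$&$q_F$&$\sigma$&$c_1$&$c_2$&$c_A$&$c_B$&$c_B'$\\\hline
0&0.104&0.2&0.372&0.007&0.298, 0.401&0.293, 0.342&0.295, 0.339&0.345&0.213\\\hline
$\pm$&0.114&0.372&0.57&0.009&0.423, 0.017&0&0.338, 0.021&0&0\\\hline
\end{tabular}
\end{table}

\subsection{$Z\to l_il_j$ in a stable vacuum}

We allow $\delta\lambda\le0.13\simeq m_h^2/2v^2$ in Eq.~(\ref{lam}), which gives $\omega\le0.215$ TeV. In the chargino sector $T_\nu=0$, so $\omega$ is replaced by zero. We use Eq.~(\ref{stab}), the inequality $\sqrt{1-u/2}\le1-u/4$, and
\begin{equation}
\int_0^\infty t^ar^{a+2}f(tr)\,\dd t=\frac1{m^2}\int_0^1u^af(u)\,\dd u .
\end{equation}
Apart from the $\gamma$ term, Eqs.~(\ref{Fb}) and (\ref{Ab}) become
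\begin{align}
64\pi^2m^2|F|&\le\sum\Big[g_Tc_1\Big(\frac{5\omega^2}{48}+\frac{w^2}2\Big)+0.896\,g_Tc_2w\omega+(c_1+c_2)C_ss\Big(\frac{q_S}6+\frac{q_F}3\Big)\Big],\nonumber\\
16\pi^2m^2|A|&\le C_s\sum\Big[\tfrac12c_Aw(q_S+q_F)+\omega(0.85\,c_B'q_S+0.165\,c_Bq_F)\Big].
\end{align}
In units of $10^{-5}(\TeV/m)^2$, the limits on $|F_L|$ and $|F_R|$ are $1.64$ and $1.47$. Those on $m_Z|A_{L,R}|/\sqrt2$ are $1.62$ and $0.97$. Restoring the $\gamma$ term, we obtain for every flavor pair
\begin{equation}
Br(Z\to l_i^\pm l_j^\mp)\le\Big[2.9\times10^{-5}\Big(\frac{\TeV}m\Big)^2+8\times10^{-7}\Big]^2.\label{mainZ}
\end{equation}
This is below the FCC-ee reach in Table~\ref{exp} for $m\ge1.1$ TeV.

\subsection{$h\to l_il_j$ in a stable vacuum}

Here we also use $\zeta\le1.4\,\omega\sqrt r$, which follows from Eq.~(\ref{stab}) because $\omega/m\le0.31$. For an aligned Higgs boson, Eqs.~(\ref{Y1}) and (\ref{Y2}) give
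\begin{align}
16\pi^2vm^2|Y|\le\sum\Big\{&c_Aw\Big(\frac{w^2}2+\frac{\omega^2}3+\frac{C_s^2\sigma}2\Big)+\frac56c_Bw^2\omega+c_B'\omega(0.403\,\omega^2+0.567\,C_s^2\sigma)\nonumber\\
&+\frac{C_ss}4\Big[\frac{c_Aw}3+0.56\,c_B'\omega+0.31(c_B+1.4c_A)\frac{w\omega}m\Big]\Big\}.
\end{align}
The two couplings are at most $8.0$ and $7.2$ in units of $10^{-5}(\TeV/m)^2$. For every flavor pair,
\begin{equation}
Br(h\to l_i^\pm l_j^\mp)\le1.5\times10^{-5}\Big(\frac{\TeV}m\Big)^4.\label{mainh}
\end{equation}
At $m=0.7$ TeV this is less than $6.3\times10^{-5}$, already below the FCC-ee reach. Neither Eq.~(\ref{mainZ}) nor Eq.~(\ref{mainh}) depends on $\mu$, on $T_e$ or on the flavor structure of the soft masses.

Ref.~\cite{ANS} found $Br(h\to\mu\tau)/Br(h\to\tau\tau)\lesssim1.5\times10^{-3}$ from trilinear terms, which corresponds to $Br(h\to\mu\tau)\simeq10^{-4}$. That estimate uses $x=4\pi vm$ in the two-state system, and assumes that a heavy $H_d$ removes deeper minima. For this system Eq.~(\ref{ccb}) requires $x^2\le\omega^2(m^2+x)$, or $x\le\omega m+\omega^2$, whereas $4\pi v>14\omega$. Those points thus have a deeper charge-breaking configuration however heavy $H_d$ is.

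\subsection{Comparison with the published scans}

We now drop stability, use Eq.~(\ref{zx}), and set $m=0.7$ TeV. Ref.~\cite{Wang} imposes this limit on sleptons and a stronger one on charginos; we also impose it on neutralinos and sneutrinos. We use its values $\mu=1$ TeV, $v_S=4.3$ TeV, $Y_X=1$ and $T_X=-1$ TeV, and consider three cases.
\begin{enumerate}
\item Its scan ranges with $\tan\beta\ge5$, for which $\|T_e\|\le3.3$ TeV and $\|T_\nu\|\le3.5$ TeV.
\item Its $h\to e\tau$ benchmark, with $\tan\beta=20$, $T_e=2$ TeV and $T_\nu=3$ TeV.
\item Its $h\to e\mu$ benchmark, with $T_e=0.5$ TeV and $T_\nu=1$ TeV. We allow $5\le\tan\beta\le50$. Only the $e\mu$ block of $\Ss$ enters.
\end{enumerate}

We allow any Higgs mixing. Differentiating the mass matrices of Ref.~\cite{Zhao} gives, in TeV units,
\begin{align}
0:\quad&\mu_s\le0.082\,\theta_s,\quad\sigma\le0.007(1+\Delta)+0.32\,\theta_s,\quad\sigma_o\le0.227\,y_i\Delta+0.0016\,\theta_s,\nonumber\\
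\pm:\quad&\mu_s\le0.018\,\theta_s,\quad\sigma\le0.009(1+\Delta)+0.063\,\theta_s,\quad\sigma_o\le x\Delta,\quad\sigma_R\le19\,\theta_s ,
\end{align}
where $y_i$ is the larger Yukawa coupling. The singlet part of $\sigma$ comes from the $U(1)_X$ $D$ term, and $\sigma_R$ mainly from the entry $2Y_X^2v_{\bar\eta}^2$.

In the neutralino sector we put $\rho\le xr^2$. The integrals are then Euler beta functions,
\begin{equation}
\int_0^\infty t^ar^b\,\dd t=m^{2(a+1-b)}\,{\rm B}(a+1,b-a-1).
\end{equation}
In the chargino sector we keep the denominators of $\rho$ and $\hat\rho$, with $\zeta=xr$. This affects three rational integrals. In the three cases,
\begin{equation}
\int tr\zeta\rho\,\dd t\le0.124,\ 0.100,\ 0.017,\qquad\int tr\rho^2\,\dd t\le0.050,\ 0.043,\ 0.012~\TeV^{-2},
\end{equation}
and $\int t^2r\hat\rho^2\,\dd t\le0.051$ in case 1.

For the $Z$ boson, case 1 gives $Br(Z\to l_il_j)<2.9\times10^{-9}$. This is compatible with the largest value quoted in Ref.~\cite{Wang}, and more than a thousand times below the LHC limits in Table~\ref{exp}. For the Higgs boson we find
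\begin{equation}
\sqrt{Br(h\to l_i^\pm l_j^\mp)}\le k_0+k_1\Delta+k_2\theta_s ,
\end{equation}
with the coefficients of Table~\ref{res}.

\begin{table}[h]
\caption{Higgs bounds without the stability assumption, with $x$ in TeV$^2$. The aligned bound is $k_0^2$. The last column gives values reached in Ref.~\cite{Wang}.}\label{res}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}\hline
Case&$y_i,\ y_j$&$x_0$&$x_\pm$&$k_0$&$k_1$&$k_2$&$k_0^2$&Ref.~\cite{Wang}\\\hline
1&$0.52,\ 0.031$&0.13&0.61&0.0081&0.12&0.071&$6.6\times10^{-5}$&$>2\times10^{-3}$\\\hline
2&$0.21,\ 10^{-4}$&0.064&0.53&0.0027&0.043&0.028&$7.3\times10^{-6}$&$4.7\times10^{-3}$\\\hline
3&$0.031,\ 2\times10^{-4}$&0.018&0.18&0.00030&0.0060&0.0045&$9\times10^{-8}$&$6.2\times10^{-5}$\\\hline
\end{tabular}
\end{table}

At both benchmarks the published values exceed the aligned bound by a factor of more than 600, although the bound covers every choice of off-diagonal soft masses. Reaching them would need $\Delta>0.5$ even for $\theta_s=1$, so $h$ would not have standard couplings.

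A light bino does not remove the conflict in case 2. For $m_\chi=0.18$ TeV we have $\int trd^2\,\dd t<4.2~\TeV^{-2}$. Using this and $d\le1/t$ in the neutralino sector gives $k_0^2<4\times10^{-5}$.

We have not identified the full source of the discrepancy. One visible problem is that the self-energy function $I_1$ printed in Ref.~\cite{Wang} falls as the inverse square of the superpartner masses. It therefore cannot produce the cancellation in Eq.~(\ref{cubic}).

\section{Discussion and conclusion}

We have bounded the one-loop amplitudes for $Z\to l_i^\pm l_j^\mp$ and $h\to l_i^\pm l_j^\mp$ in the $U(1)_X$SSM for arbitrary slepton and sneutrino mass matrices. The general results are Eqs.~(\ref{Fb}), (\ref{Ab}), (\ref{Y1}) and (\ref{Y2}). They contain the MSSM as a special case. The limits on $l_j\to l_i\gamma$ were not used, so tuning those amplitudes to zero does not evade the bounds.

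For the parameters of Section V and a stable vacuum, a $Z\to l\tau$ signal at FCC-ee requires a loop particle lighter than 1.1 TeV. An $h\to l\tau$ signal requires one lighter than 0.7 TeV, or a Higgs boson that is not aligned. The Higgs rates near the LHC limits reported in Ref.~\cite{Wang} cannot be obtained at its benchmarks with a standard-like Higgs boson.

Only Eqs.~(\ref{Fmax}) and (\ref{Ymax}) are shown to be attained. The full bounds add the moduli of all terms, so the true maxima are smaller, and estimates for a particular diagram and texture can lie well below them. Metastable vacua are covered by Eq.~(\ref{zx}), but not by Eqs.~(\ref{mainZ}) and (\ref{mainh}). Two-loop effects and seesaw textures with large $Y_\nu$ are outside our analysis.

\appendix
\section{The loop integrals}

For $i\ne j$, the scalar vectors in the two lepton vertices are orthogonal eigenvectors of $Q_S$. All ultraviolet divergences therefore vanish, and we can work in four dimensions. Route the loop momentum $k$ through the line that does not emit the boson, and put $t=-k^2$. The measure becomes $(i/16\pi^2)\int t\,\dd t$.

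Let $P=2k\cdot p$ and $P'=2k\cdot p'$, with $p^2=p'^2=0$. The shifted fermion and scalar denominators expand as $-\sum_nP^nD^{n+1}$ and $-\sum_n(-P)^nR^{n+1}$. The angular average of $2n$ factors of $k$ is $(k^2)^n/[2^n(n+1)!]$ times the sum over pairings. Since $p$ and $p'$ are null, the averages that contribute are
\begin{gather}
\langle P^nP'^n\rangle=\frac{(st)^n}{n+1},\qquad\langle k^\mu P^{n+1}P'^n\rangle=-\frac{t(st)^n}{n+2}\,p^\mu,\nonumber\\
\langle k^\mu\ks\,P^nP'^n\rangle\to-\frac{t(st)^n}{2(n+1)(n+2)}\,\gamma^\mu ,
\end{gather}
together with $p\leftrightarrow p'$. The last form holds between massless spinors.

Write the self-energy in the effective Lagrangian as $\bar l_i({\not\!p}K+\Sigma)P_Ll_j$. The two momentum routings give
\begin{gather}
16\pi^2\Sigma=\int t\,\dd t\;b_i^\dagger(N\otimes R)a_j,\nonumber\\
16\pi^2K=\int t\,\dd t\;a_i^\dagger\big(\tfrac t2D\otimes R^2\big)a_j=\int t\,\dd t\;a_i^\dagger\big[(N^2+\tfrac t2D^2)\otimes R\big]a_j .\label{K}
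\end{gather}
The two integrands for $K$ differ by the derivative of $t^2D\otimes R/2$, whose boundary value vanishes for $i\ne j$.

After the Dirac equation is used, the numerators of $i$ times the $Z$ vertex are
\begin{equation}
-(\ks+M)(p+p'-2k)^\mu Q_S,\qquad-(\ks+M)\gamma^\mu Q_F(\ks+M)
\end{equation}
for emission from the scalar and from the fermion. Use $\ks\gamma^\mu\ks=2k^\mu\ks+t\gamma^\mu$, and drop terms proportional to $(p-p')^\mu$. The terms odd in $M$ give Eq.~(\ref{A}). The even terms give the vector coupling $(16\pi^2)^{-1}\int t\,\dd t\sum_{n\ge0}(st)^na_i^\dagger V_na_j$.

Normalizing the lepton fields subtracts $Q_lK$, where $Q_l$ is the tree-level lepton coupling. Gauge invariance gives $(Q_F+Q_S)a_j=Q_la_j$. We may thus replace $Q_l$ by half the anticommutator with $Q_F+Q_S$. We use the first form of $K$ in Eq.~(\ref{K}) for $Q_S$ and the second for $Q_F$; the boundary term again vanishes. The identity $AQA-\frac12\{Q,A^2\}=-\frac12[A,[A,Q]]$ then combines this subtraction with $V_0$ and gives Eq.~(\ref{F}).

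The Higgs numerators are $(\ks+M)\Ss'/v$ and $(\ks+M)M'(\ks+M)/v$. Terms linear in $\ks$ vanish between the spinors, and $D(MM'M-tM')D={\rm Re}(GM'G)$. This gives the sum in Eq.~(\ref{Y}). The tree-level coupling is $\kappa_d/v$ times the tree-level mass matrix. Diagonalizing the corrected mass matrix therefore subtracts $\kappa_d\Sigma/v$, as in Eq.~(2.14) of Ref.~\cite{Crivellin}.

\section{The remaining estimates}

\emph{Vector terms with $n\ge1$.} The scalar part of $V_n$ has elements at most $q_Stdr^{2n+2}/6$. By the Cauchy--Schwarz inequality and $(t+M^2)D=1$, the fermion part has elements at most $q_Fd^{2n+1}r/[2(n+1)]$. Summing the geometric series gives the $s$ term of Eq.~(\ref{Fb}).

\emph{The $B$ term.} The charge $B$ is a multiple of the identity on charged sleptons and on charginos. On sneutrinos $\|B\|=\frac12$. Rule (i) gives $\|[R,[R,B]]\|\le\frac12(r-r_\Lambda)^2$, where $r_\Lambda=(t+\Lambda^2)^{-1}$. The integral is at most $\frac12\int(r-r_\Lambda)\dd t\le L/2$.

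On neutralinos $\|B\|=1$, and $B$ annihilates the gaugino and higgsino vectors $\alpha,\alpha'$. Hence $\Phi(B)$ reduces to $-2tDBD-4NBN$. Rule (i) bounds the element of $DBD$ by $(d-r_\Lambda)^2/4$. Equation~(\ref{ferm}) gives $\int\|N\alpha\|\|N\alpha'\|\dd t\le1$. The scalar factor is at most $tr/2\le\frac12$, so the total is at most $2+L/4$. Both sectors are covered by $2+L/2$.

\emph{Dipole terms.} Since $0\le tR\le1$, we have $\|C_n\|\le1/(2n+2)$. Rule (ii) and Eq.~(\ref{ferm}) give
\begin{gather}
\|\{C_n,P_n\}\|\le q_Sr^{2n+2},\qquad\|\{C_n,P_n\}_o\|\le3q_S\rho\,r^{2n+1},\nonumber\\
\|\{N,D^{n+1}Q_FD^{n+1}\}\|\le q_Fd^{2n+2}/\sqrt t,\nonumber\\
\|\{N,D^{n+1}Q_FD^{n+1}\}_o\|\le2(n+2)q_Fwd^{2n+2}/t .
\end{gather}
The other line contributes $c_Awd$, $c_B'/(2\sqrt t)$, $c_B\rho$ and $c_Ar/2$, respectively. Summing over $n$ gives Eq.~(\ref{Ab}).

\emph{The amplitude $Y_2$.} The fermion line in $H_n$ contains $4n+2$ factors $G$ or $G^\dagger$. The scalar line contains $2n+2$ factors $R$. If the parity of the vertex agrees with that of the matrix element, we use the product of the norms. Otherwise the telescoping of rule (ii) gains a factor $(4n+2)w\sqrt d$ or $(2n+2)\rho/r$. For the $\sigma_R$ term, each $R^{n+1}$ is odd and so is at most $(n+1)\rho r^n$. After division by $n+1$, each sum is at most $C_s^2$ times its $n=0$ term. This gives the integral in Eq.~(\ref{Y2}).

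The exception is the vertex $\W_u$ in the $c_A$ products. For $n=0$ the fermion line is $N\W_uN-tD\W_uD$, taken between a gaugino and $\tilde H_d$. The scalar line gives $tr/2\le\frac12$. The first term integrates to at most $w$, by Eq.~(\ref{ferm}).

For the second term, $\tilde H_d$ is the only state with its isospin in its chirality block. The part of $D\tilde H_d$ orthogonal to $\tilde H_d$ therefore has norm at most $2\|[D,T]\|\le wd/\sqrt t$. It contributes at most $\int w^2\sqrt t\,d^2\dd t=\pi w^2/(2m_\chi)$. The parallel part is annihilated by $\W_u$ in the chargino sector. In the neutralino sector it is mapped to the singlino, with coefficient $\lambda_Hv_u/\sqrt2$. Rule (i) bounds the gaugino--singlino element of $D$ by $(d-r_\Lambda)/2$, so this part contributes at most $|\lambda_H|vL/(2\sqrt2)$.

Finally, the terms with $n\ge1$ add at most $\frac12C_ssw\int td^3\dd t\le(C_s-1)w$ to the sum of these three contributions. The prefactor $C_s^2$ covers this, which completes the derivation of Eq.~(\ref{Y2}).

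\end{document}
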